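\documentclass[11pt]{article}
\usepackage[a4paper,total={5.8in,9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\im}{Im}
\newcommand{\hh}{\mathfrak h}
\newcommand{\xx}{\mathfrak x}
\newcommand{\neglig}{O(L^{-\infty})}

\title{\bf Negativity Hamiltonians after a quench: all-orders quasiparticle picture and real space form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, after a quench of free lattice fermions, the exact fermionic negativity Hamiltonian acts on entangling wave packets as an explicit finite matrix. The error is smaller than every power of the subsystem size, and no spectral cutoff is used. The result covers any dimension, pure and mixed periodic Gaussian states, and multiplets of any size. It requires a weak mixedness condition on the stationary state and excludes a set of times of exponentially small measure. For the dimer and N\'eel quenches no ballistic time is excluded. We also determine the real space kernel, including its off-diagonal part, which for the dimer quench is $\pi/2$ times a Bessel function, up to a phase. The imaginary energies $\pm i\pi/2$ of pure pairs change at finite temperature and for triplets. Finally, we show that the standard partial transpose couples different pairs, an effect absent from the pairwise formula.
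\end{abstract}

\tableofcontents

\section{Introduction}

Entanglement is among the main tools for understanding how a many-body system relaxes. When two regions $A_1$ and $A_2$ do not cover the system, the state $\rho_A$ of their union is mixed. Their entanglement is then commonly measured by the negativity $\mathcal E=\log\Tr|\rho_A^{T_1}|$, where $T_1$ is the transposition on $A_1$ \cite{VW}. For fermions one also uses the partial time reversal $R_1$, which preserves Gaussianity and gives $\mathcal E^{(f)}=\log\Tr|\rho_A^{R_1}|$ \cite{SSR}. The operators behind these two numbers are encoded in the negativity Hamiltonians \cite{MVDC},
\begin{equation}
\rho_A^{T_1}=\mathcal Z^{-1}e^{-\mathcal N_A},\qquad \rho_A^{R_1}=\mathcal Z^{-1}e^{-\mathcal N^{(f)}_A}.
\end{equation}

After a quench, entanglement spreads with the correlated quasiparticles emitted by the initial state \cite{CC}. For the entropy of the XY chain this picture was derived by stationary phase methods \cite{FC}. It was extended to the negativity in \cite{AC}, with a microscopic derivation for a dissipative chain in \cite{ACar}. It has also been developed for states that emit multiplets rather than pairs \cite{BTC,CA,Gib,GB}. These works concern numerical measures of entanglement. An operator version was proposed for entanglement Hamiltonians in \cite{RRC}, and generalized to higher dimensions \cite{TRC1} and to gain and loss \cite{TRoC}.

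The closest work to ours is that of Travaglino, Rylands and Calabrese \cite{TRC}, who applied the operator picture to $\mathcal N_A$ and $\mathcal N_A^{(f)}$ in the hopping chain. They found that a pair shared between $A_1$ and $A_2$ contributes to $\mathcal N_A^{(f)}$ a diagonal term, and an off-diagonal term with eigenvalues $0,\pm i\pi/2$. Their analysis leaves three questions open. First, it assumes that the state factorizes over fluid cells, and the numerical comparison needs a cutoff on the spectrum. This matters because the exact Hamiltonian has diverging energies, so that even a small leakage into those modes could spoil the prediction. Second, the real space kernel of the off-diagonal term was not found. Third, only pure pairs in one dimension were treated.

In this paper we address all three. Theorem~\ref{thm:main} shows that the exact $\mathcal N_A^{(f)}$ has the quasiparticle form on the entangling modes, with no power-law corrections at all. It holds for general multiplets in any dimension, and contains the entanglement Hamiltonian as the case $A_1=\emptyset$. Theorem~\ref{thm:kernel} and Corollary~\ref{cor:chain} give the real space kernel. Theorem~\ref{thm:std} treats the standard partial transpose. To our knowledge, none of the earlier operator formulas comes with a proof or an error bound.

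We proceed as follows. Section~\ref{sec:setup} defines the models and the geometry. Sections~\ref{sec:ferm} and~\ref{sec:std} deal with the fermionic and the standard negativity Hamiltonian. Section~\ref{sec:checks} compares with known results and Section~\ref{sec:concl} concludes. Two longer proofs are in the appendices.

\section{Setup}\label{sec:setup}

We consider the lattice $\mathbb Z^d$ with $\nu$ Majorana operators $\gamma_j$ per unit cell. The Hamiltonian $\frac14\sum H_{ij}\gamma_i\gamma_j$ has finite range. The initial state is Gaussian, with covariance $(\Gamma_0)_{ij}=\frac12\langle[\gamma_i,\gamma_j]\rangle$. Both are invariant under translations by unit cells. In Fourier space they are Hermitian $\nu\times\nu$ matrices $H(k)$ and $\Gamma_0(k)$, with $\|\Gamma_0(k)\|\le1$. We assume that $\Gamma_0(k)$ is smooth outside a closed set of measure zero, so that Fermi surfaces are allowed. The evolution is
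\begin{equation}
\Gamma(t)=U_t\Gamma_0U_t^\dagger,\qquad U_t=e^{-iHt}.
\end{equation}
A function of $k$ used as an operator on $\ell^2(\mathbb Z^d;\mathbb C^\nu)$ always means the Fourier multiplier. Our single-particle arguments use only the properties just listed. They therefore apply also in the Nambu basis, and to number-conserving problems with $\Gamma_{xx'}=\langle[c_x,c_{x'}^\dagger]\rangle$.

Our main example is the hopping chain with dispersion $-\cos k$ and the two families of pure states of \cite{TRC}. We use the basis $(c_k,c^\dagger_{-k})$ for the squeezed states and $(c_k,c_{k-\pi})$ for the symmetric states. In both cases
\begin{equation}\label{eq:chain}
H(k)=\begin{pmatrix}-\cos k&0\\0&\cos k\end{pmatrix},\qquad
\Gamma_0(k)=\begin{pmatrix}m&w\\ \bar w&-m\end{pmatrix},
\end{equation}
where $m=1-2n(k)$, $w=2\sqrt{n(1-n)}\,e^{i\varphi(k)}$, and $n(k)$ is the occupation function. We assume $w\neq0$ almost everywhere. The dimer state has $m=-\cos k$, $w=i\sin k$, and the N\'eel state has $m=0$, $w=-1$. For this example lengths are measured in sites.

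\subsection{Quasiparticle picture}

Call $k$ \emph{regular} if $\Gamma_0$ is smooth near $k$ and $H(k)$ has the maximal number of distinct eigenvalues. Regular momenta form an open set of full measure. On this set
\begin{equation}
H(k)=\sum_a\varepsilon_a(k)\Pi_a(k),\qquad v_a=\nabla\varepsilon_a ,
\end{equation}
with analytic energies $\varepsilon_a$ and spectral projectors $\Pi_a$. The \emph{multiplet} $(y,k)$ has covariance $\Gamma_0(k)$ and one member for each $a$. At rescaled time $\tau$ that member is at $y+\tau v_a(k)$.

For the main theorem we need the following condition.
\begin{itemize}
\item[(M)] There is a regular $k_*$ at which $\bar\Gamma=\sum_{v_a(k_*)=v_b(k_*)}\Pi_a\Gamma_0\Pi_b$ has norm less than $1$.
\end{itemize}
When the velocities are distinct, (M) says that the stationary occupations lie strictly between $0$ and $1$ at a single momentum. It holds for all the states \eqref{eq:chain}.

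\subsection{Negativity and the tripartite geometry}

Let $\Omega_1,\Omega_2\subset\mathbb R^d$ be disjoint bounded open sets whose boundaries have measure zero. They may touch. We set $A_i=L\Omega_i\cap\mathbb Z^d$, $A=A_1\cup A_2$ and $t=\tau L$. Let $P_i$ project onto $A_i$, and put $P=P_1+P_2$ and $\Gamma_A=P\Gamma(t)P$.

The partial time reversal replaces $\gamma_j$ by $i\gamma_j$ on $A_1$ in the Majorana expansion of $\rho_A$. The result is Gaussian \cite{SSR}, with covariance
\begin{equation}
G=D\,\Gamma(t)\,D,\qquad D=iP_1+P_2 .
\end{equation}
The convention of \cite{TRC} differs by a particle-hole transformation on $A_1$, which exchanges hopping and pairing terms between the two regions.

The matrix $G$ is not normal in general. However, $D$ is unitary on $A$, so
\begin{equation}
\|G\|=\|\Gamma_A\|=1-\delta,\qquad \delta\ge0 .
\end{equation}
If $\delta>0$, then $\mathcal N_A^{(f)}=\frac14\sum h_{ij}\gamma_i\gamma_j$ exists and has the canonical branch
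\begin{equation}\label{eq:h}
h=\log\frac{1+G}{1-G}=2\artanh G=\int_{-1}^1 G\,(1-sG)^{-1}\,ds .
\end{equation}
In the number-conserving notation, $\mathcal N_A^{(f)}=\sum h_{xx'}c_x^\dagger c_{x'}$. We write $\im h=(h-h^\dagger)/2i$.

The analogous matrices for one multiplet are
\begin{equation}\label{eq:g}
p_i=\sum_a\mathbf 1_{\Omega_i}(y+\tau v_a)\,\Pi_a,\qquad \Lambda=ip_1+p_2,\qquad g=\Lambda\Gamma_0\Lambda ,
\end{equation}
and we put $p=p_1+p_2$. The matrix $g$ is a contraction, so $g\xi=\pm\xi$ implies $g^\dagger\xi=\pm\xi$. Comparing norms, these two equations give $\Gamma_0\Lambda\xi=\pm\Lambda^\dagger\xi$ and $\Gamma_0\Lambda^\dagger\xi=\pm\Lambda\xi$. Hence $\Gamma_0p_2\xi=\pm p_2\xi$ and $\Gamma_0p_1\xi=\mp p_1\xi$. Thus $\ker(1-g^2)$ reduces $g$, and is spanned by the modes that are pure and lie inside a single region. They carry no entanglement.

Let $q$ project onto the remaining modes, that is, onto the orthogonal complement of $\ker(1-g^2)$ in the range of $p$. We call these the \emph{entangling} modes. The negativity Hamiltonian of the multiplet is
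\begin{equation}\label{eq:hh}
\hh(y,k)=2\artanh(gq).
\end{equation}

A \emph{cell} is a product $B\times K\times I$ of a closed ball of positions, a closed ball of regular momenta and a compact interval of times $\tau\ge0$, on which no member $y+\tau v_a(k)$ meets $\partial\Omega_1\cup\partial\Omega_2$. On a cell each member stays in one region, so $p_i$ and $g$ are smooth functions of $k$ alone. For each $\tau>0$, almost every $(y,k)$ is interior to a cell.

A cell is \emph{admissible} if $1-g^2$ has constant rank on it. Then $q$ and $\hh$ are smooth too. When $\Gamma_0$ is analytic, almost every point is interior to an admissible cell. Cells are fixed as $L\to\infty$, so each contains of order $L^d$ modes.

\section{Fermionic negativity Hamiltonian}\label{sec:ferm}

Fix a cell and let $\chi$ project onto the lattice points of $LB$. Let $f(k)$ be a smooth matrix function supported in the interior of $K$. The operator $U_tf\chi$ prepares a wave packet in the cell and evolves it exactly. We write $\neglig$ for a term of norm at most $C_NL^{-N}$ for every $N$, uniformly for $t/L\in I$. Constants $c,C$ do not depend on $L$ or $t$.

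\subsection{Partial time reversal on wave packets}

We start from the standard non-stationary phase estimate.

\begin{lemma}\label{lem:phase}
Let $\varepsilon$ be real and smooth near $K$. Let $S\subset\mathbb R^d$ be at distance at least $\kappa>0$ from $B+\tau\nabla\varepsilon(K)$ for all $\tau\in I$. Then, for $N\ge1$ and $t/L\in I$,
\[
\|\mathbf 1_{LS}\,e^{-i\varepsilon t}f\chi\|\le C_NL^{-N}\|f\|_{C^{N+d}} .
\]
\end{lemma}

\begin{proof}
The kernel is $\int\frac{d^dk}{(2\pi)^d}e^{ik\cdot(x-x')-i\varepsilon t}f$, with $x\in LS$ and $x'\in LB$. On $K$ the gradient of the phase has length at least $c(L+|x-x'|)$, and its higher derivatives are $O(L)$. Integrating by parts $j$ times bounds the kernel by $C\|f\|_{C^j}(L+|x-x'|)^{-j}$. The Hilbert--Schmidt norm is then at most $C\|f\|_{C^j}L^{d-j}$. Take $j=N+d$.
\end{proof}

Apply the lemma to $\varepsilon_a$ and $\Pi_af$. For $S$ take the complement of the region containing member $a$, which is $\Omega_1$, $\Omega_2$ or their common exterior. Summing over $a$ gives
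\begin{equation}\label{eq:P}
P_iU_tf\chi=U_tp_if\chi+\neglig .
\end{equation}
We also have the exact identity $\Gamma(t)U_t=U_t\Gamma_0$. Using \eqref{eq:P} for $f$ and then for $\Gamma_0\Lambda f$, we find
\begin{equation}\label{eq:G}
GU_tf\chi=U_tgf\chi+\neglig ,
\end{equation}
and likewise for $G^\dagger$ and $g^\dagger$. For each $N$, the constant involves only finitely many derivatives of $f$. Neither $g(k)$ nor $U_t$ has been expanded in $k$, which is why dispersion produces no correction.

\subsection{The exact Hamiltonian}

Passing from $G$ to $h$ requires care, because $G$ is not normal and may have eigenvalues extremely close to $\pm1$. Suppose that the cell is admissible and that $qf=f$.

The contraction $gq$ has no eigenvalue $\pm1$. Hence $f_s=(1-sgq)^{-1}f$ is smooth in $k$, uniformly for $s\in[-1,1]$. By \eqref{eq:G},
\[
E_s=(GU_t-U_tg)f_s\chi=\neglig
\]
uniformly in $s$. Since $(1-sg)f_s=f$, we have $(1-sG)U_tf_s\chi=U_tf\chi-sE_s$. Multiplying by $G(1-sG)^{-1}$ gives
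\[
G(1-sG)^{-1}U_tf\chi=U_tgf_s\chi+(1-sG)^{-1}E_s .
\]
We now integrate over $s$, using \eqref{eq:h} and $\|(1-sG)^{-1}\|\le1/\max(1-|s|,\delta)$. The result is
\begin{equation}\label{eq:log}
\|(hU_t-U_t\hh)f\chi\|\le2\Big(1+\log\frac1\delta\Big)\sup_s\|E_s\| .
\end{equation}
It remains to show that $\log(1/\delta)$ grows at most polynomially. This is the content of the next statement, proved in Appendix~\ref{app:gap}.

\begin{proposition}\label{prop:gap}
\emph{(i)} Assume \emph{(M)} and fix $\tau_1>0$. For large $L$ there is a set $\mathcal X_L$ of Lebesgue measure at most $e^{-L}$ such that
\[
\delta\ge\exp(-CL^{3d+3})\qquad\text{for all }t\in[0,\tau_1L]\setminus\mathcal X_L .
\]
\emph{(ii)} For the chain \eqref{eq:chain} with $m,w$ rational in $e^{ik}$, one has $\delta\ge e^{-CL}$ whenever $t/L$ lies in a fixed compact subset of $(0,\infty)$.
\end{proposition}

Inserting these bounds in \eqref{eq:log} proves our main result.

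\begin{theorem}\label{thm:main}
Assume \emph{(M)}. Take an admissible cell with $I\subset[0,\tau_1]$, and a smooth $f=qf$ supported in the interior of $K$. For large $L$ and all $t\in LI\setminus\mathcal X_L$, the exact negativity Hamiltonian exists and satisfies
\begin{equation}\label{eq:main}
hU_tf\chi=U_t\hh f\chi+\neglig,\qquad
h^\dagger U_tf\chi=U_t\hh^\dagger f\chi+\neglig .
\end{equation}
No time has to be excluded if $\sup_k\|\Gamma_0(k)\|<1$, or in the setting of Proposition~\ref{prop:gap}(ii).
\end{theorem}

The restriction to entangling modes cannot be dropped. If $gf=\pm f\neq0$, then \eqref{eq:G} gives $(1\mp G)U_tf\chi=\neglig$. Since $2(1\mp G)^{-1}=1+e^{\pm h}$, it follows that $\|h\|/\log L\to\infty$. So the pure modes do have diverging energies, and Theorem~\ref{thm:main} says that these decouple from the entangling modes to all orders.

\subsection{Real space form}

The individual entries of $h$ also contain the pure modes. To obtain a bounded kernel, we put
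\[
h_r=2\artanh(rG),\qquad 0<r<1 .
\]
This is the exact negativity Hamiltonian for the mixed initial state $r\Gamma_0$. Equivalently, it describes gain and loss at equal rates \cite{TRoC}. Every state with $\sup_k\|\Gamma_0(k)\|<1$ is of this form, and so needs no regularization.

To a bounded matrix function $\xx(y,k)$ we associate, for $x,x'\in A$, the kernel
\begin{equation}\label{eq:Op}
\Op[\xx]_{xx'}=\sum_{a,b}\int\frac{d^dk}{(2\pi)^d}\,
e^{ik\cdot(x-x')-i(\varepsilon_a-\varepsilon_b)t}\;
\Pi_a\,\xx\Big(\frac{x'-v_bt}{L},k\Big)\,\Pi_b .
\end{equation}
The terms $a=b$ have the structure of the diagonal kernels of \cite{RRC,TRC}. The terms $a\ne b$ contain a dynamical phase which is dropped in \cite{TRC}. The relevance of this phase was noted, for dissipative entanglement Hamiltonians, in \cite{TRoC}.

Let $\mathcal F$ be the class of functions $F(G)$ that are norm limits, uniformly over all contractions $G$, of polynomials in $G$ and $G^\dagger$ without constant term. It contains $2\artanh(rG)$. By the Weierstrass theorem it also contains $\phi(\im 2\artanh(rG))$ for continuous $\phi$ with $\phi(0)=0$. In Appendix~\ref{app:kernel} we deduce the following from \eqref{eq:G}.

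\begin{theorem}\label{thm:kernel}
For every $\tau>0$ and $F\in\mathcal F$, as $L\to\infty$ with $t=\tau L$,
\begin{align}
\|F(G)-\Op[F(g)]\|_{\rm HS}^2&=o(L^d),\label{eq:HS}\\
\Tr F(G)&=L^d\int d^dy\int\frac{d^dk}{(2\pi)^d}\,\tr F(g)+o(L^d).\label{eq:trace}
\end{align}
In particular, $\Op[2\artanh(rg)]$ is the real space kernel of $h_r$, with vanishing mean square error per site.
\end{theorem}

\subsection{Squeezed and symmetric states}

We now specialize to \eqref{eq:chain}, with the interval $\Omega_1$ to the left of the interval $\Omega_2$. Define
\[
\eta=\log\frac{1-n}{n},\qquad
\sigma=\begin{pmatrix}0&e^{i\varphi}\\e^{-i\varphi}&0\end{pmatrix},\qquad
m=\cos\theta,\quad |w|=\sin\theta .
\]
Take $0<k<\pi$, so that the first member moves to the right. Negative $k$, needed only for the squeezed states, interchanges the two members and flips the sign of $m$.

Unless the pair is shared between the two intervals, $g$ is Hermitian. If only the first member is in $A$, then $\hh=\eta$ on that member in $A_2$, and $\hh=-\eta$ in $A_1$. For a shared pair $\Lambda={\rm diag}(1,i)$, so $g=e^{i\theta\sigma}$ and
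\begin{equation}\label{eq:pair}
\hh=\frac\eta2+\frac{i\pi}2\,\sigma .
\end{equation}
With the regulator, this becomes
\begin{equation}\label{eq:pairr}
2\artanh(rg)=\artanh\frac{2rm}{1+r^2}+i\vartheta_r\sigma,\qquad
\vartheta_r=\arctan\frac{2r|w|}{1-r^2}.
\end{equation}

Consider now the Hermitian operator
\begin{equation}
\mathcal J=P_2\,U_t\sigma U_t^\dagger\,P_1+{\rm h.c.}
\end{equation}
By \eqref{eq:P}, on a cell where $w\ne0$ it acts as $p_2\sigma p_1+{\rm h.c.}$, up to $\neglig$. This matrix equals $\sigma$ for shared pairs and vanishes otherwise. The counting of shared pairs is therefore automatic. For the symmetric states, with $x\in A_2$ and $x'\in A_1$,
\begin{equation}\label{eq:J}
\mathcal J_{xx'}=(-1)^{x'}\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,e^{ik(x-x')+2it\cos k+i\varphi(k)} .
\end{equation}
For the squeezed states the same integral, without $(-1)^{x'}$, gives the anomalous block.

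\begin{corollary}\label{cor:chain}
On every cell where $w\neq0$, for $f$ and $t$ as in Theorem~\ref{thm:main},
\[
\Big(\im h-\frac\pi2\mathcal J\Big)U_tf\chi=\neglig .
\]
Moreover, for every $\tau>0$,
\[
\lim_{r\to1}\lim_{L\to\infty}\frac1L\Big\|\im h_r-\frac\pi2\mathcal J\Big\|_{\rm HS}^2=0 .
\]
\end{corollary}

\begin{proof}
The first claim follows from \eqref{eq:main} and \eqref{eq:pair}. By \eqref{eq:pairr}, the operator $\im h_r-\frac\pi2\mathcal J$ acts as $(\vartheta_r-\frac\pi2)\sigma$ on shared pairs and as zero on all others. Apply Lemma~\ref{lem:symbol} of Appendix~\ref{app:kernel} to its square. Then let $r\to1$, using dominated convergence.
\end{proof}

The off-diagonal kernel is thus independent of the occupation function. Only the entry of $\sigma$ that takes a left mover to a right mover survives in $p_2\sigma p_1$. Corollary~\ref{cor:chain} therefore remains true if, in \eqref{eq:J}, we replace $\varphi$ on $(-\pi,0)$ by any smooth function. For the dimer state $e^{i\varphi}=i$ on $(0,\pi)$, and we can use this value everywhere. The integral is then a Bessel function:
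\begin{equation}\label{eq:bessel}
\boxed{\;(\im h)_{xx'}\simeq\frac\pi2\,i^{\,x+x'+1}J_{x-x'}(2t),\qquad x\in A_2,\ x'\in A_1,\;}
\end{equation}
in the two senses of the corollary. For the N\'eel state, $i^{\,x+x'+1}$ is replaced by $-i^{\,x+x'}$.

Equation \eqref{eq:trace} also gives the spectrum. For the symmetric states and continuous $\phi$ with $\phi(0)=0$,
\begin{equation}\label{eq:spec}
\Tr\phi(\im h_r)=L\int_0^\pi\frac{dk}{2\pi}\,\mathcal W(k)\,[\phi(\vartheta_r)+\phi(-\vartheta_r)]+o(L),
\end{equation}
where $\mathcal W(k)$ is the length of $(\Omega_1+2\tau\sin k)\cap\Omega_2$. As $r\to1$, the eigenvalues concentrate at $0$ and $\pm\pi/2$. This proves the quantization observed in \cite{TRC} and gives the multiplicities.

\subsection{Thermal states and triplets}

The value $\pi/2$ is not universal. Replace a pair state by the Gibbs state of a quadratic parent Hamiltonian with bounded excitation energies $E_k$. This multiplies $\Gamma_0(k)$ by $\tanh(\beta E_k/2)$. No regulator is needed, and \eqref{eq:pairr} gives for a shared pair
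\begin{equation}
\hh=\artanh\big(m\tanh\beta E_k\big)+i\arctan\big(|w|\sinh\beta E_k\big)\,\sigma .
\end{equation}
For thermal dimers $|w|=|\sin k|$, so the eigenvalues of the exact $\im h$ fill a continuous band at every positive temperature.

The quantization can also fail for pure states. The crystal state $|100100\cdots\rangle$ emits triplets in the hopping chain \cite{BTC,GB}. In the basis of momenta $k+2\pi j/3$ it has $\Gamma_0=1-2uu^\dagger$ with $u=(1,1,1)/\sqrt3$, and it satisfies (M). Suppose that one member is in $A_1$, one in $A_2$, and one outside $A$. On the two members in $A$ we have $g=-\frac13(\sigma^z+2i\sigma^x)$ in terms of Pauli matrices, so $g^2=-\frac13$ and
\begin{equation}
\hh=\frac{\pi}{\sqrt3}\,g=-\frac{\pi}{3\sqrt3}\,(\sigma^z+2i\sigma^x).
\end{equation}
The energies are $\pm i\pi/3$. In contrast with \eqref{eq:pair}, the real and imaginary parts of $\hh$ do not commute.

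\section{Standard negativity Hamiltonian}\label{sec:std}

In this section we use the Majorana basis and abbreviate $\rho^T=\rho_A^{T_1}$ and $\rho^R=\rho_A^{R_1}$. Up to a unitary on $A_1$, the partial transpose is \cite{EZ}
\begin{equation}\label{eq:EZ}
\rho^T=\omega\rho^R+\bar\omega\rho^{R\dagger},\qquad\omega=\frac{1-i}2 .
\end{equation}
Let $\mathcal P$ be the fermion parity of $A_1$. Then $\rho^{R\dagger}=\mathcal P\rho^R\mathcal P$, and this operator is Gaussian with covariance $G^\dagger$. Consequently
\begin{equation}\label{eq:inv}
\mathcal P\rho^T\mathcal P=i\omega\rho^R-i\bar\omega\rho^{R\dagger},\qquad
\rho^R=\bar\omega\rho^T+\omega\,\mathcal P\rho^T\mathcal P .
\end{equation}

Since $\rho^T$ is not Gaussian, we describe it by its exchange relation with the fermions $\gamma(\psi)=\sum_j\psi_j\gamma_j$. These obey $\|\gamma(\psi)\|\le\sqrt2\|\psi\|$. For a Gaussian operator, $\rho^R\gamma(\psi)=\gamma(e^{-h}\psi)\rho^R$. Equivalently,
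\begin{equation}\label{eq:exch}
\rho^R\,\gamma\big((1+G)\psi\big)=\gamma\big((1-G)\psi\big)\,\rho^R ,
\end{equation}
which holds by continuity also when $\delta=0$.

On an admissible cell, take $f=qf$ and a unit vector $\zeta$, and put $\psi_f=PU_tf\chi\zeta$. Insert $\psi=\psi_{(1+gq)^{-1}f}$ in \eqref{eq:exch} and use \eqref{eq:G}. This gives
\[
\rho^R\gamma(\psi_f)=\gamma(\psi_{e^{-\hh}f})\,\rho^R+\neglig\|\rho^R\|_1
\]
in trace norm. The same holds for $\rho^{R\dagger}$, with $\hh^\dagger$. By \eqref{eq:inv} we have $\|\rho^R\|_1\le\sqrt2\|\rho^T\|_1$. Combining the two relations through \eqref{eq:EZ} and \eqref{eq:inv} yields the following.

\begin{theorem}\label{thm:std}
Write $e^{-\hh}=M_0+iM_1$ with $M_0$ and $M_1$ Hermitian. For all $t/L\in I$, in trace norm,
\begin{equation}\label{eq:std}
\rho^T\gamma(\psi_f)=\gamma(\psi_{M_0f})\,\rho^T+\gamma(\psi_{M_1f})\,\mathcal P\rho^T\mathcal P+\neglig\|\rho^T\|_1 .
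\end{equation}
\end{theorem}

For a shared pure pair, \eqref{eq:pair} gives $M_0=0$ and $M_1=-e^{-\eta/2}\sigma$. Moving one quasiparticle through $\rho^T$ thus conjugates it by the parity of the \emph{whole} region $A_1$. A product of separately transposed pairs, as used in \cite{TRC}, produces only the parity of the pair concerned.

The missing term can be written down for the idealized state of independent pure pairs on which \cite{TRC} is based. For that state, \eqref{eq:pair} gives $\mathcal N_A^{(f)}=\mathcal N_R+\frac{i\pi}2\hat S$, with $\mathcal N_R$ Hermitian and $\hat S=\sum_j\hat O_j$. Here $\hat O_j$ is the bilinear associated with $\sigma$ for the $j$th shared pair. The $\hat O_j$ have eigenvalues $0,\pm1$, and commute with each other and with $\mathcal N_R$. For integer $s$ one has $\omega i^{-s}+\bar\omega i^s=(-1)^{s(s+1)/2}$. Hence \eqref{eq:EZ} gives
\begin{equation}\label{eq:Nstd}
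\mathcal N_A=\mathcal N_R+\frac{i\pi}2\hat S(\hat S+1)
=\mathcal N_R+\frac{i\pi}2\sum_j\big(\hat O_j^2+\hat O_j\big)+i\pi\sum_{j<l}\hat O_j\hat O_l .
\end{equation}
The first sum is the four-fermion term of \cite{TRC}, up to conventions. The last sum couples every shared pair to every other one.

This coupling is invisible in the spectrum. Indeed, fix the set of pairs with $\hat O_j\neq0$. Flipping one $\hat O_j$ leaves $\mathcal N_R$ unchanged and reverses the sign of the eigenvalue of $\rho^T$, with or without the last sum. This explains why the pairwise formula gives the correct moments.

\section{Analytic checks}\label{sec:checks}

\subsection{Pair Hamiltonian and dimer kernel}

After the particle-hole transformation on $A_1$, Eq.~\eqref{eq:pair} is the pair Hamiltonian of \cite{TRC}, up to the convention for $\varphi$. The kernel \eqref{eq:bessel} can be written as $(-1)^x$ times a function of $x-x'$ and $t$. This is the form inferred numerically in that work. It is exponentially small for $x-x'>2t(1+c)$, which reproduces the light cone.

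The phase in \eqref{eq:bessel} can be tested against the exact dimer covariance. For $x-x'>1$ it reads
\[
\Gamma_{xx'}(t)=i^{\,x+x'+1}\,\frac{x-x'}{2t}\,J_{x-x'}(2t).
\]
For small $r$, the off-diagonal block of $\im h_r$ is $2r\Gamma_{xx'}$ to first order. This is $\mathcal J$ weighted by $2r\sin k$ at the stationary point $x-x'=2t\sin k$, as predicted by \eqref{eq:pairr}.

\subsection{Logarithmic negativity}

Put $a_\pm=(1\pm G)/2$, so that $e^h=a_+a_-^{-1}$. Define
\[
\Sigma=a_+^\dagger a_++a_-^\dagger a_-=\tfrac12(1+G^\dagger G),\qquad
V=\Sigma^{-1/2}a_+^\dagger a_+\Sigma^{-1/2}.
\]
The singular values of $e^h$ are the eigenvalues of $\sqrt{V/(1-V)}$. The Gaussian trace formula \cite{SSR,EEZ} is $\Tr|\rho^R|=\det(1+|e^h|)^{1/2}\,|\det(1+e^h)|^{-1/2}$. Since $1+e^h=a_-^{-1}$, it becomes
\[
\mathcal E^{(f)}=\tfrac12\Tr F(G),\qquad F=\log\big(\sqrt V+\sqrt{1-V}\big)+\tfrac12\log\Sigma .
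\]
By continuity this holds also when $\delta=0$. We have $\frac12\le\Sigma\le1$, $0\le V\le1$ and $F(0)=0$, so $F\in\mathcal F$.

The triangle inequality in \eqref{eq:EZ} gives the known bound $\mathcal E\le\mathcal E^{(f)}+\frac12\log2$ \cite{HW,EEZ}. In \eqref{eq:inv} it gives the converse. Therefore, by \eqref{eq:trace}, both negativities equal
\begin{equation}
\frac{L^d}2\int d^dy\int\frac{d^dk}{(2\pi)^d}\,\tr F(g)+o(L^d),
\end{equation}
where the factor $\frac12$ is absent in the number-conserving notation. One checks that $F(g)=0$ for Hermitian $g$. For a shared pair, $\Sigma=1$ and $V=1-n$. The chain thus has
\[
\mathcal E=L\int_0^\pi\frac{dk}{2\pi}\,\mathcal W(k)\;2\log\big(\sqrt{n}+\sqrt{1-n}\big)+o(L),
\]
which is the formula of \cite{AC}.

\section{Conclusions}\label{sec:concl}

We have shown that the quasiparticle form of the fermionic negativity Hamiltonian is a property of the exact operator, valid to all orders in $1/L$ on the entangling modes. The proof applies equally to multiplets, mixed states and higher dimensions. It yields the off-diagonal kernel, and it identifies the coupling between pairs in the standard partial transpose.

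Some questions remain open. We have not determined $h$ on the pure modes, where it diverges with $L$. For this reason the Hilbert--Schmidt statements for pure initial states involve the regulator $r$, although Theorem~\ref{thm:main} does not. We have removed the exceptional times only for strictly mixed states and for the rational states of the hopping chain. The closed form \eqref{eq:Nstd} refers to independent pairs, whereas for the exact state we have the relation \eqref{eq:std}. Finally, spin chains with a Jordan--Wigner string between the intervals, and interacting models, are outside the present method.

\appendix

\section{Distance from purity}\label{app:gap}

We prove Proposition~\ref{prop:gap}. Let $M$ be an integer of order $L$ with $A\subset[-M,M]^d$. For a unit vector $\psi$ supported in $A$, the transform $\hat\psi$ is a trigonometric polynomial of degree at most $M$ in each variable. We need lower bounds on
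\begin{equation}\label{eq:form}
\langle\psi,(1\pm\Gamma(t))\psi\rangle=\int\frac{d^dk}{(2\pi)^d}\,\hat\psi^\dagger\big(1\pm\Gamma(k,t)\big)\hat\psi ,
\end{equation}
whose integrand is non-negative. Their infimum over $\psi$ and the two signs is $\delta$.

\subsection{General case}

The idea is to bound $\delta$ at one late time, and to carry the bound back by analyticity in $t$.

Write $a\sim b$ if $v_a(k_*)=v_b(k_*)$. Choose $\kappa>0$ and a small closed cube $K_*$ of regular momenta centred at $k_*$, such that on $K_*$
\[
\Big\|\sum_{a\sim b}\Pi_a\Gamma_0\Pi_b\Big\|\le1-\kappa,\qquad |v_a-v_b|\ge\kappa\quad\text{for }a\not\sim b .
\]
With $u_j=\tan\frac{k_j-k_{*j}}2$ we can write
\[
\hat\psi=Q(u)\prod_j(1+u_j^2)^{-M},
\]
where $Q$ is a vector polynomial of degree at most $2M$ in each variable. Let $\mu=\max_{K_*}|Q|$.

We use two classical facts about a polynomial of degree $l$ on a fixed interval \cite{BE}. Its derivative is at most $Cl^2$ times its maximum (Markov). The sum of the moduli of its coefficients is at most $e^{Cl}$ times its maximum (Chebyshev). We apply both in each variable. The second gives $1\le\sup|\hat\psi|\le e^{CM}\mu$. The first gives $|\nabla Q|\le CM^2\mu$ on $K_*$, and hence
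\[
\int_{K_*}|Q|^2\,d^dk\ge cM^{-2d}\mu^2 .
\]

The form \eqref{eq:form} is at least $e^{-CM}\int_{K_*}Q^\dagger(1\pm\Gamma(k,t))Q\,d^dk$. Expand
\[
\Gamma(k,t)=\sum_{a,b}e^{-i(\varepsilon_a-\varepsilon_b)t}\,\Pi_a\Gamma_0\Pi_b .
\]
The terms with $a\sim b$ add up to a unitary conjugate of $\sum_{a\sim b}\Pi_a\Gamma_0\Pi_b$. Together with the identity, they contribute at least $\kappa\int_{K_*}|Q|^2$. Every other term has a non-stationary phase. One integration by parts, including the boundary terms, bounds its integral by $CM^2\mu^2/t$. At $t_*=C_1M^{2d+2}$, with $C_1$ large, the first contribution dominates. Thus
\begin{equation}\label{eq:late}
\delta(t_*)\ge e^{-CL}.
\end{equation}

Now consider $\Delta(t)=\det(1-\Gamma_A(t)^2)$, where $\Gamma_A(t)=Pe^{-iHt}\Gamma_0e^{iHt}P$. This is an entire function of $t$, and
\[
\log|\Delta(t)|\le CL^d(1+|t|).
\]
For real $t$, the eigenvalues of $1-\Gamma_A^2$ lie in $[0,1]$, and the smallest is between $\delta$ and $2\delta$. Hence $\delta(t)\ge\Delta(t)/2$. By \eqref{eq:late}, also $\Delta(t_*)\ge\exp(-CL^{d+1})$.

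We invoke Cartan's minimum modulus theorem \cite[Ch.~I, Thm.~11]{Levin}. Let $\Phi$ be analytic for $|z|\le2eR$ with $\Phi(0)=1$, and let $0<\epsilon\le3e/2$. Then
\[
\log|\Phi(z)|\ge-\Big(2+\log\frac{3e}{2\epsilon}\Big)\log\max_{|z'|=2eR}|\Phi(z')|
\]
for all $|z|\le R$ outside a family of discs whose radii sum to at most $4\epsilon R$.

Take $\Phi(z)=\Delta(t_*+z)/\Delta(t_*)$, $R=t_*$ and $8\epsilon R=e^{-L}$. The logarithm of the maximum is $O(L^{3d+2})$, and the prefactor is $O(L)$. The discs meet the real axis in a set of measure at most $e^{-L}$. For large $L$, the disc $|t-t_*|\le R$ contains $[0,\tau_1L]$. This proves (i). \qed

\subsection{Hopping chain}

Here we eliminate the exponential by a Wronskian, as in the classical theory of Pad\'e approximation. Norms refer to $dk/2\pi$ on the circle, and $c\le t/M\le C$.

Let $\psi_1,\psi_2$ be the components of $\hat\psi$ in the basis of \eqref{eq:chain}. For the symmetric states they are $\hat\psi(k)$ and $\hat\psi(k-\pi)$. Purity gives $(1\pm\Gamma)^2=2(1\pm\Gamma)$. So \eqref{eq:form} is bounded below by a constant times
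\[
\big\|(1\pm m)\psi_1\pm w\,e^{2it\cos k}\psi_2\big\|_2^2 .
\]
Neither $w$ nor $1\pm m$ vanishes identically. Clearing their denominators, and increasing $M$ by a constant, we are left with $c\|\Phi\|_2^2$, where
\[
\Phi=\alpha\,e^{2it\cos k}+\beta
\]
and $\alpha,\beta$ are trigonometric polynomials of degree at most $M$.

The Mahler measure $\mathsf M(\alpha)=\exp\int\frac{dk}{2\pi}\log|\alpha|$ is multiplicative and satisfies $\mathsf M(\alpha)\le\|\alpha\|_2\le4^M\mathsf M(\alpha)$. It follows that $\max(\|\alpha\|_2,\|\beta\|_2)\ge e^{-CM}$. Rescale so that this maximum is $1$. It suffices to prove $\|\Phi\|_2\ge e^{-CM}$. If the smaller norm is below $\frac12$, this follows from the triangle inequality, so assume that both are at least $\frac12$.

With primes denoting $k$-derivatives, define
\[
W=\alpha\beta'-\alpha'\beta+2it\sin k\;\alpha\beta=\alpha\Phi'-(\alpha'-2it\sin k\;\alpha)\Phi .
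\]
We have $\|\Phi'\|_2^2\le\|\Phi\|_2\|\Phi''\|_2\le CM^2\|\Phi\|_2$. The second expression therefore gives
\begin{equation}\label{eq:Wup}
\|W\|_1\le CM\|\Phi\|_2^{1/2}.
\end{equation}

For a lower bound, put $z=e^{ik}$ and let $z_j$ be the roots of $z^M\alpha$ and $z^M\beta$. There are at most $4M$ of them. On the annulus $R<|z|<2R$, with $R\ge2$, consider the functions
\[
\frac{|z|}{|z-z_j|},\qquad \log_+\frac{\max(1,|z_j|)}{|z-z_j|}.
\]
Their averages are bounded independently of $R$ and $z_j$. This is immediate for $|z_j|\ge4R$, and follows by rescaling otherwise. Hence there is a point $z$ of the annulus at which their sum over $j$ is at most $C_0M$, with $C_0$ absolute. At that point
\[
|\alpha\beta|\ge(2R)^{-2M}e^{-C_0M}\,\mathsf M(\alpha)\mathsf M(\beta),\qquad
\Big|\frac{\beta'}\beta-\frac{\alpha'}\alpha\Big|\le C_0M,\qquad
|2t\sin k|\ge\frac{tR}2 .
\]
Choose $R$, independent of $M$, so that $tR/2\ge C_0M+1$. Then $|W(z)|\ge|\alpha\beta|\ge e^{-CM}$.

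On the other hand, $W$ is a trigonometric polynomial of degree at most $2M+1$. So $|W(z)|\le(4M+3)(2R)^{2M+1}\|W\|_1$. Together with \eqref{eq:Wup}, this gives $\|\Phi\|_2\ge e^{-CM}$ and proves (ii). \qed

\section{From wave packets to kernels}\label{app:kernel}

The argument follows the usual scheme for Szeg\H{o}-type limit theorems. Fix $\tau>0$ and $t=\tau L$. Let $X=PXP$ be a uniformly bounded family of operators, and let $\xx=p\xx p$ be a bounded matrix function of $(y,k)$. We say that $X$ has the \emph{symbol} $\xx$ if almost every $(y,k,\tau)$ is interior to a cell on which $\xx$ is a continuous function of $k$ alone, and
\begin{equation}\label{eq:symbol}
\|(XU_t-U_t\xx)f\chi\|\to0
\end{equation}
for all continuous $f$ supported in the interior of $K$. We call such points good. By uniform approximation, it is enough to check \eqref{eq:symbol} for smooth $f$.

On a given cell, \eqref{eq:symbol} is preserved by sums, products and uniform limits. By \eqref{eq:G}, $F(G)$ has the symbol $F(g)$ for every $F\in\mathcal F$. Theorem~\ref{thm:kernel} is then a case of the following statement.

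\begin{lemma}\label{lem:symbol}
If $X$ has the symbol $\xx$, then $\|X-\Op[\xx]\|_{\rm HS}^2=o(L^d)$ and
\[
\Tr X=L^d\int d^dy\int\frac{d^dk}{(2\pi)^d}\tr\xx+o(L^d).
\]
\end{lemma}

\begin{proof}
Let $e_{x'}$ embed $\mathbb C^\nu$ at the lattice point $x'$. We allow all $x\in\mathbb Z^d$ in \eqref{eq:Op}, which can only increase the error. The map $(z,k)\mapsto(z-\tau v_b(k),k)$ preserves measure. Hence, for almost every $z\in\Omega_1\cup\Omega_2$, the points $(z-\tau v_b(k),k)$ are good for every $b$ and almost every $k$. Fix such a $z$, and put $x'=\lfloor Lz\rfloor$.

Given $b$ and $\epsilon>0$, choose finitely many smooth $f_j\ge0$ with $\sum_jf_j\le1$, with equality outside a set of measure $\epsilon$. Take their supports so small that, for $k\in{\rm supp}f_j$, all the points $(z-\tau v_b(k),k)$ are interior to a single cell on which \eqref{eq:symbol} holds. Let $\chi_j$ be the spatial projector of this cell. Let $\tilde f_j$ be a continuous momentum cutoff for it that equals $1$ on ${\rm supp}f_j$.

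Lemma~\ref{lem:phase}, applied to $-\varepsilon_b$ and a small ball around $z$, shows that $\psi=U_t^\dagger\Pi_bf_je_{x'}$ satisfies $\psi=\tilde f_j\chi_j\psi+o(1)$. By \eqref{eq:symbol},
\[
X\Pi_bf_je_{x'}=U_t\,\xx\,U_t^\dagger\Pi_bf_je_{x'}+o(1).
\]
For large $L$, the leading term on the right is exactly the $b$-term of \eqref{eq:Op}, with $f_j$ inserted in the integral. By Parseval's identity, the remainder $1-\sum_jf_j$ contributes $O(\sqrt\epsilon)$ to both sides. Summing over $j$ and $b$, and letting $\epsilon\to0$, we get
\[
\|(X-\Op[\xx])e_{x'}\|\to0 .
\]
These columns are uniformly bounded. The first claim follows by writing the sum over $x'$ as $L^d\int d^dz$ and using dominated convergence.

By the Cauchy--Schwarz inequality, $\Tr X$ and $\Tr\Op[\xx]$ differ by $o(L^d)$. The terms $a\ne b$ have zero trace, so
\[
\tr\Op[\xx]_{x'x'}\to\sum_b\int\frac{d^dk}{(2\pi)^d}\tr\big[\Pi_b\,\xx(z-\tau v_b,k)\big].
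\]
Integrate over $z\in\Omega_1\cup\Omega_2$ and substitute $y=z-\tau v_b$. The integrand becomes $\tr(p\xx)=\tr\xx$, which proves the second claim.
\end{proof}

\end{document}
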